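# A short proof of the affine subspace concentration inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freyer, Henk and Kipp proved that the cone volumes of a centered polytope satisfy Wu's affine subspace concentration inequality. Their proof applies the Henk–Linke theorem to an infinite sequence of iterated pyramids. We give a direct one-page proof from the log-concavity of marginals. It uses no iterated pyramids, no linear subspace concentration theorem and no divergence theorem, and it covers all centered convex bodies. In a separate section we use it to determine all equality cases.

## 1. Introduction

Let
$$P=\{x\in\mathbb R^n:\langle a_i,x\rangle\le 1,\ 1\le i\le m\}$$
be a polytope with distinct facets $F_i=\{x\in P:\langle a_i,x\rangle=1\}$, and put $C_i=\operatorname{conv}(\{0\}\cup F_i)$. Suppose that $P$ is *centered*, that is, its centroid is $0$. The main theorem of Freyer, Henk and Kipp [3, Theorem 1.1] states that every affine subspace $A\subseteq\mathbb R^n$ satisfies
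$$\sum_{i:\,a_i\in A}\operatorname{vol}(C_i)\le\frac{\dim A+1}{n+1}\operatorname{vol}(P).\tag{1}$$

It costs nothing to let $P$ be any centered convex body. Let $P^*=\{a:\langle a,x\rangle\le1\text{ for all }x\in P\}$ be its polar, and define the compact sets
$$F_A=\{p\in P:\langle a,p\rangle=1\text{ for some }a\in A\cap P^*\},\qquad C_A=\{rp:p\in F_A,\ 0\le r\le1\}.$$
For a polytope, $F_A$ is the union of the facets $F_i$ with $a_i\in A$ and some faces of lower dimension. Hence $\operatorname{vol}(C_A)$ is the left side of (1), and the following statement contains (1).

**Theorem 1.** *For every centered convex body $P\subset\mathbb R^n$ and every nonempty affine subspace $A\subseteq\mathbb R^n$,*
$$\operatorname{vol}(C_A)\le\frac{\dim A+1}{n+1}\operatorname{vol}(P).$$

### Previous results

For a linear subspace $L$, the bound $\operatorname{vol}(C_L)\le\frac{\dim L}{n}\operatorname{vol}(P)$ is due to Henk and Linke [4] for centered polytopes, and to Böröczky and Henk [1] for centered convex bodies. Wu [7] introduced (1) and proved it for centered smooth reflexive polytopes, using slope stability on toric varieties. Freyer, Henk and Kipp [3] proved it for all centered polytopes. Eller and Freyer [2] adapted their argument to convex bodies and obtained Theorem 1.

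The simplest earlier proof of (1) that I know is the one in [3]. It has two layers.

1. It builds centered pyramids over $P$ in dimensions $n+1,n+2,\dots$ and tracks their normals, volumes and cone volumes. It applies the Henk–Linke theorem to each pyramid and lets the dimension tend to infinity.
2. The Henk–Linke theorem has a substantial proof of its own. Besides the log-concavity of a section function, that proof uses its piecewise polynomial structure, the divergence theorem on a polytopal subdivision, an identification of the boundary terms, and a gradient inequality.

### What is new

The new contribution to Theorem 1 is the proof in Section 2. It replaces both layers by one short lemma and one inclusion of sets in $\mathbb R^{n+1}$. Apart from elementary convexity, it uses only the following textbook fact.

**Prékopa's theorem [6].** *If $\rho$ is a log-concave probability density on $\mathbb R^N$ and $E$ is a linear subspace, then the marginal density $f(y)=\int_{y+E}\rho$ is log-concave on $E^\perp$.*

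The case we need is a direct consequence of the Brunn–Minkowski inequality, on which the earlier proof also rests (Remark 2).

The proof also yields the equality cases. Wu [7] determined them for centered smooth reflexive polytopes. The papers [3] and [2] treat the cases where $A$ is a point or a supporting hyperplane of $P^*$ spanned by points of $P^*$, and [3] deduces some further cases for simple polytopes. The general case is recorded as open in [2], even for polytopes. To my knowledge, the following result is new.

**Theorem 2.** *Let $0\le\dim A\le n-1$. Equality holds in Theorem 1 if and only if there is an affine subspace $A'$ of dimension $n-1-\dim A$ such that*
$$P^*=\operatorname{conv}\big((P^*\cap A)\cup(P^*\cap A')\big).\tag{2}$$

Since $P^*$ is $n$-dimensional, such an $A'$ is complementary to $A$: the two are disjoint and together they affinely span $\mathbb R^n$. For a polytope the $a_i$ are the vertices of $P^*$, so (2) says that $\{a_1,\dots,a_m\}\subseteq A\cup A'$. This is Wu's condition.

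### Credit for ideas

Raising the dimension to turn $A$ into a linear subspace is the idea of [3]. The exponential measure on the cone over a convex body is a standard device; see for instance [5]. The use of a supporting affine function of $\log f$ at the centroid comes from [4, Lemma 2.2], and the lemma below is a derivative-free counterpart of that result.

## 2. Proof of Theorem 1

**Lemma.** *Let $\mu$ be a probability measure on $\mathbb R^N$ with a log-concave density and mean $c$. Let $K$ be a convex set with $\mu(K)=1$, and let $E$ be a linear subspace of codimension $k\ge1$. Then, for $0<\varepsilon<1$,*
$$\mu\big((1-\varepsilon)K+\varepsilon c+E\big)\ge(1-\varepsilon)^k .$$

*Proof.* Translate so that $c=0$. Let $\pi$ be the orthogonal projection onto $E^\perp$, and let $f$ be the marginal density of $\mu$ on $E^\perp$. It is log-concave and has mean $0$. So the convex set $\{f>0\}$ lies in no half-space bounded by a hyperplane through $0$, and hence has $0$ in its interior. The concave function $\log f$ therefore has a supporting affine function at $0$: there is a vector $v$ with $f(y)\le f(0)e^{\langle v,y\rangle}$ for all $y$. Thus
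$$f((1-\varepsilon)y)\ \ge\ f(y)^{1-\varepsilon}f(0)^{\varepsilon}\ \ge\ f(y)e^{-\varepsilon\langle v,y\rangle}\ \ge\ f(y)\big(1-\varepsilon\langle v,y\rangle\big).\tag{3}$$
The right side has integral $1$ over $\pi K$, because $f$ has mean $0$. Consequently
$$\mu\big((1-\varepsilon)K+E\big)=\int_{(1-\varepsilon)\pi K}f=(1-\varepsilon)^k\int_{\pi K}f((1-\varepsilon)y)\,dy\ \ge\ (1-\varepsilon)^k.\qquad\square$$

*Proof of Theorem 1.* Put $k=\dim A+1$ and $w=\operatorname{vol}(C_A)/\operatorname{vol}(P)$. In $\mathbb R^n\times\mathbb R$ consider the cones over $P$ and over $C_A$:
$$K=\{(x,t):t\ge0,\ x\in tP\},\qquad S=\{(rp,t):p\in F_A,\ 0\le r\le t\}\subseteq K.$$
Let $\mu$ be the measure with the log-concave density $e^{-t}\,\mathbf 1_K/(n!\operatorname{vol}P)$. The slices of $K$ and $S$ at height $t$ are $tP$ and $tC_A$. Since $\int_0^\infty t^je^{-t}dt=j!$ and $P$ is centered,
$$\mu(K)=1,\qquad\mu(S)=w,\qquad \mu\text{ has mean }c=(0,n+1).$$

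Let $0<\varepsilon<1$. Translation by $\varepsilon c$ maps $S$ into itself and multiplies $e^{-t}$ by $e^{-(n+1)\varepsilon}$. So the layer $B=S\setminus(S+\varepsilon c)$ has measure
$$\mu(B)=w\big(1-e^{-(n+1)\varepsilon}\big).$$

Put $\ell_a(x,t)=t-\langle a,x\rangle$. The functionals $\ell_a$ with $a\in A$ span a space of dimension $k$, so their common kernel $E$ has codimension $k$. By the Lemma, the set $M=(1-\varepsilon)K+\varepsilon c+E$ has measure
$$\mu(M)\ge(1-\varepsilon)^k.$$

*The sets $B$ and $M$ are disjoint.* Indeed, let $z=(rp,t)\in S\cap M$, and choose $a\in A\cap P^*$ with $\langle a,p\rangle=1$. The functional $\ell_a$ is nonnegative on $K$ and zero on $E$, so
$$t-r=\ell_a(z)\ge\varepsilon\,\ell_a(c)=(n+1)\varepsilon .$$
This gives $z-\varepsilon c\in S$, so $z\notin B$.

Hence $\mu(B)\le1-\mu(M)$, and therefore
$$w\big(1-e^{-(n+1)\varepsilon}\big)\le1-(1-\varepsilon)^k .$$
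Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $(n+1)w\le k$. $\square$

This completes the proof of (1). Nothing below is needed for it.

## 3. Two remarks

**Remark 1 (the linear inequality).** The Lemma also gives the inequality of [4] and [1]. Let $L\ne\{0\}$ be a linear subspace, and apply the Lemma to the uniform measure on $P$ with $E=L^\perp$. Evaluating $\langle a,\cdot\rangle$ as above shows that $C_L\setminus(1-\varepsilon)C_L$ is disjoint from $(1-\varepsilon)P+L^\perp$. Hence
$$\frac{\operatorname{vol}(C_L)}{\operatorname{vol}(P)}\big(1-(1-\varepsilon)^n\big)\le1-(1-\varepsilon)^{\dim L}.$$
Now divide by $\varepsilon$ and let $\varepsilon\to0$.

**Remark 2 (Brunn–Minkowski suffices).** The proof of Theorem 1 uses Prékopa's theorem only for the function $y\mapsto\int_{K\cap(y+E)}e^{-t}$. By dominated convergence, this is the pointwise limit of $\int_{K\cap(y+E)}(1-t/j)_+^j$ as $j\to\infty$. The latter integrals are the volumes of parallel sections of the convex body
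$$\{(x,t,u):(x,t)\in K,\ t\le j,\ u\in[0,1-t/j]^j\}.$$
They are therefore log-concave in $y$ by the Brunn–Minkowski inequality.

## 4. Proof of Theorem 2

**Sufficiency.** Assume (2). For $p\in\partial P$, the maximum of $\langle a,p\rangle$ over $a\in P^*$ equals $1$, and by (2) it is attained in $A$ or in $A'$. So $P=C_A\cup C_{A'}$. The bounds of Theorem 1 for $A$ and $A'$ add up to $\operatorname{vol}(P)$, so both are attained.

**Necessity.** Keep the notation of the proof of Theorem 1, and assume $(n+1)w=k$, where $1\le k\le n$. Let $\pi$ be the orthogonal projection onto $E^\perp$, and let $f$ be the marginal density of $\mu$ on $E^\perp$. Put
$$b=\pi c,\qquad\Omega=\pi(\operatorname{int}K),\qquad K_y=K\cap(y+E).$$
The set $\Omega$ is the interior of $\pi K$ in $E^\perp$. It is an open convex cone on which $f$ is positive and continuous, and $\int_\Omega f=1$.

*Step 1: $\log f$ is affine on $\Omega$.* As in the Lemma, choose $v\in E^\perp$ such that
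$$\delta(y):=\log f(b)+\langle v,y-b\rangle-\log f(y)\ge0\qquad(y\in\Omega).$$
Keeping this term in (3) gives
$$f\big((1-\varepsilon)y+\varepsilon b\big)\ge f(y)\,e^{\varepsilon\delta(y)-\varepsilon\langle v,y-b\rangle}\ge f(y)\big(1+\varepsilon\delta(y)-\varepsilon\langle v,y-b\rangle\big).$$
Integrating, we get $\mu(M)\ge(1-\varepsilon)^k(1+\varepsilon\Delta)$, where $\Delta=\int_\Omega f\delta$. In particular $\Delta$ is finite. The inequality $\mu(B)\le1-\mu(M)$ now yields $(n+1)w\le k-\Delta$ in the limit. So $\Delta=0$, and $\delta$ vanishes on $\Omega$ by continuity.

Thus $f(y)e^{-\langle v,y\rangle}$ is constant on $\Omega$. Define the linear functional $\lambda(z)=t+\langle v,\pi z\rangle$ for $z=(x,t)$. Then there is a constant $\gamma\in(0,\infty)$ with
$$\int_{K_y}e^{-\lambda}=\gamma\qquad\text{for all }y\in\Omega.\tag{4}$$

*Step 2: for $y\in\Omega$, the fiber $K_y$ is a translate of $K_0=K\cap E$.* The closed convex set $K_y$ has interior points in $y+E$. On $K_y$ the functional $\lambda$ differs from $t$ by a constant, and the sets $K\cap\{t\le T\}$ are compact. So $\lambda$ attains its minimum over $K_y$ at some point $z_y$.

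Since $K_{ry}=rK_y$ for $r>0$, equation (4) gives
$$\int_{K_y}e^{-r\lambda}=\gamma\,r^{-\dim E}.$$
Take $r$-th roots and let $r\to\infty$. The left side tends to $\max_{K_y}e^{-\lambda}$ and the right side tends to $1$. Hence $\lambda(z_y)=0$.

Put $Q=K_y-z_y\subseteq E$. Then $rQ=K_{ry}-rz_y$, so (4) gives $\int_{rQ}e^{-\lambda}=\gamma$ for all $r>0$. Since $Q$ is convex and contains $0$, we have $Q\subseteq rQ$ for $r\ge1$. These are closed convex sets with interior points in $E$, and the positive function $e^{-\lambda}$ has the same finite integral over both. So $Q=rQ$.

If $u\in Q$, it follows that $z_y+ru\in K$ for all $r\ge1$. Dividing by $r$ and letting $r\to\infty$ shows that $u\in K_0$. Conversely, $K_0\subseteq Q$ because $K$ is a convex cone. We have proved
$$K_y=z_y+K_0\qquad(y\in\Omega).\tag{5}$$

*Step 3: $K$ splits.* On $K_0\setminus\{0\}$ we have $\lambda=t>0$. By (5), $z_y$ is therefore the only zero of $\lambda$ in $K_y$. This uniqueness gives $z_{y+y'}=z_y+z_{y'}$ and $z_{ry}=rz_y$ for $y,y'\in\Omega$ and $r>0$. As $\Omega-\Omega=E^\perp$, the map $y\mapsto z_y$ extends to a linear map $\sigma:E^\perp\to\mathbb R^{n+1}$ with $\pi\sigma=\mathrm{id}$.

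Let $E'=\sigma(E^\perp)$ and $R=\sigma\pi$. Then $\dim E'=k$, and $R$ is the projection onto $E'$ along $E$. By (5), both $R$ and $I-R$ map $\operatorname{int}K$ into $K$. By continuity, both map $K$ into $K$.

*Step 4: passing to the polar.* By the definition of $E$, we have $A=\{a:\ell_a|_E=0\}$. Define
$$A'=\{a\in\mathbb R^n:\ell_a|_{E'}=0\}.$$
Since $(0,1)\in\operatorname{int}K$, the nonzero linear functionals that are nonnegative on $K$ are exactly the positive multiples of the $\ell_a$ with $a\in P^*$.

Given $a\in P^*$, write
$$\ell_a=\ell_a\circ R+\ell_a\circ(I-R).$$
By Step 3, both summands are nonnegative on $K$. The first vanishes on $E$ and the second on $E'$. If one of them is zero, then $a\in A\cup A'$. Otherwise $\ell_a=\alpha\ell_u+\beta\ell_{u'}$ with $\alpha,\beta>0$, $u\in P^*\cap A$ and $u'\in P^*\cap A'$. Comparing coefficients gives $\alpha+\beta=1$ and $a=\alpha u+\beta u'$. This proves (2).

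Finally, $A'$ is nonempty because $P^*\not\subseteq A$. The functionals vanishing on $E'$ form a space of dimension $n+1-k$, and $A'$ corresponds to those whose coefficient of $t$ is $1$. Hence $\dim A'=n-k=n-1-\dim A$. $\square$
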